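\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\A{\mathcal A}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\M{{\overline{\mathcal M}}}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\II{\mathbb I}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\la{\lambda}
\def\gL{\Lambda}
\def\gs{\sigma}
\def\t{{\mathbf t}}
\def\s{{\mathbf s}}
\def\bfa{{\mathbf a}}
\def\lan{\left\langle}
\def\ran{\right\rangle}
\def\hat{\widehat}
\def\bx{\boxtimes}
\def\bO{\overline{\Omega}}
\def\Eu{\operatorname{Eu}}
\def\Exp{\operatorname{Exp}}
\def\Sym{\operatorname{Sym}}
\def\Ind{\operatorname{Ind}}
\def\ev{\operatorname{ev}}
\def\ct{\operatorname{ct}}
\def\diag{\operatorname{diag}}

\title[Toric $q$-hypergeometric functions in all genera]
{Toric $q$-hypergeometric functions \\ in all genera and over any base}
\author{Claude}
\date{Autonomous unpublished manuscript}

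\begin{document}

\begin{abstract}
We first extend fixed point localization in permutation-equivariant quantum K-theory to all genera and arbitrary torus actions: the K-theoretic Gromov--Witten classes of a projective manifold are finite sums, over stable graphs, of twisted classes of its fixed locus. Then we prove an all-genus version of Givental's $q$-hypergeometric mirror theorem for toric fibrations over any projective base, and for bundles and super-bundles on them. It expresses the classes of the total space through the untwisted classes of the base and the Birkhoff factors of a $q$-hypergeometric matrix. Neither semisimplicity nor positivity is assumed.
\end{abstract}

\maketitle

\section*{Classes on Deligne--Mumford spaces}

The mirror theorem of Givental \cite{GiV} identifies the $q$-hypergeometric series of a toric manifold, bundle or super-bundle with a value of the big J-function. It is thus a statement about rational curves. We will see (Theorem 2) that such series govern curves of every genus, and that they do so for toric fibrations over an arbitrary projective base. The result is an identity in the K-theory of $\M_{g,n}$, and we begin with the classes involved.

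Let a torus $T$ act on a projective manifold $Y$, possibly disconnected. The ground ring is $\gL=\QQ(T)[[Q,\nu]]$, where $Q^d$ are Novikov's monomials ($d$ runs over the lattice points of the Mori cone) and $\nu$ stands for any finite number of formal variables. The ideal generated by the $\nu$ and the $Q^d$, $d\neq 0$, is denoted by $\gL_+$. Adams' operations $\Psi^k$ raise the characters of $T$ and the variables $Q,\nu,q$ to the $k$th power. We put
\[ \Exp(c):=e^{\sum_{k>0}\Psi^k(c)/k},\qquad \Eu(V):=\textstyle\sum_k(-1)^k\bigwedge^kV^*.\]
The words ``Laurent polynomial'' and ``rational function'' are always meant order by order in $Q$ and $\nu$. We write $\K_-$ for the rational functions of $q$ which are regular at $0$ and vanish at $\infty$, and $[\ ]_+$ for the projection to Laurent polynomials along $\K_-$.

By $K$ we mean $T$-equivariant complex K-theory $K^0$ with coefficients extended to $\gL$. On singular moduli spaces we use coherent sheaves, which are pushed forward to products of Deligne--Mumford spaces and copies of $Y$ before being multiplied by non-algebraic classes.

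Let a finite group $H$ permute $n$ marked points. An {\em input} is a class $\Phi$ on $Y^n$ equivariant with respect to $(\CC^\times)^n\rtimes H$, where $(\CC^\times)^n$ acts trivially on $Y^n$. In other words, it is an $H$-equivariant Laurent polynomial in $q_1,\dots,q_n$. Every input is a sum of ones induced from monomials $\phi\, q_1^{a_1}\cdots q_n^{a_n}$, with $\phi$ equivariant under the stabilizer of $(a_1,\dots,a_n)$. Pulling back by the evaluation maps, and replacing $q_i$ with the cotangent lines $L_i$, we get an $H$-equivariant class $\Phi(L)$ on the moduli space $Y_{g,n,d}$ of stable maps.

A one-point input $\bfa$ has $S_n$-equivariant powers $\bfa^{\bx n}$. They obey the {\em binomial rule}
\[ (\bfa+\bfa')^{\bx n}=\sum_{k+l=n}\Ind_{S_k\times S_l}^{S_n}\bfa^{\bx k}\bx\bfa'^{\,\bx l}.\]
For $c\in\gL$, the character of $c^{\bx n}$ at a permutation with cycles of lengths $r_i$ is $\prod\Psi^{r_i}(c)$. In particular $(-1)^{\bx n}$ is the sign representation, which for $n=2$ we denote by $\gs$. An {\em operator} will always be given by kernels, i.e. by classes on the product of its source and target, one for each pair of powers of $q$. Equality of operators means equality of kernels. Thus an operator $\A$ has powers $\A^{\bx}$ acting on $n$-point inputs; they respect composition and obey the binomial rule.

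We allow a {\em twisting} by a virtual holomorphic bundle $V$ on $Y$. It replaces the virtual structure sheaves \cite{Lee} with $\O^{tw}:=\O^{vir}/\Eu(\pi_*V)$, where $\pi_*$ is the push-forward along the universal curve. For the Euler classes to be invertible, each summand of $V^*$ must carry one of the formal variables $\nu$ as a factor or, if $T$ acts trivially on $Y$, have a non-trivial weight. Vector bundles and super-bundles on $Y$ correspond to the positive and negative summands of $V$.

Fix a {\em background}: a one-point input $\t$ which vanishes modulo $\gL_+$. For $2g-2+n>0$, let $\ct:Y_{g,n+l,d}/S_l\to\M_{g,n}$ be the contraction map (all quotients are stack quotients), and put
\[ \Omega_{g,n}(\Phi):=\sum_{l,d}Q^d\ct_*\left(\O^{tw}\otimes(\Phi\bx\t^{\bx l})(L)\right)\in K(\M_{g,n}/H).\]
The {\em ancestor} classes $\bO_{g,n}(\Phi)$ are defined in the same way, except that in $\Phi$ we substitute the lines $\bar L_i$ pulled back from $\M_{g,n}$. It is enough to know these classes for one background. Indeed, by the binomial rule, the permutation-equivariant correlators with the input $\Phi$ and no background are the Euler characteristics of the $S_m$-invariant parts of $\Omega_{g,n+m}(\Phi\bx(-\t)^{\bx m})$, summed over $m\geq 0$.

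For a stable graph $\Gamma$, the external products of the operators $\Omega_{g_v,n_v}$ and $\bO_{g_v,n_v}$ over the vertices are denoted by $\Omega_\Gamma$ and $\bO_\Gamma$. They take inputs indexed by all legs and half-edges to classes on $\M_\Gamma=\prod_v\M_{g_v,n_v}$. Given $H\subset S_n$, we let $H_\Gamma$ be the group of those symmetries of $\Gamma$ which permute the legs by elements of $H$, and
\[ \xi_\Gamma:\M_\Gamma/H_\Gamma\to\M_{g,n}/H\]
the gluing map. Sums over $\Gamma$ run over stable graphs of type $(g,n)$ up to isomorphisms which may relabel the legs by $H$.

When $T$ acts trivially on $Y$, we also admit {\em regular} inputs and backgrounds. They have denominators $p(q)^{\bx n}$, where $p$ is a product of factors $1-\chi q^m$ with non-trivial characters $\chi$. They can be evaluated on cotangent lines, because a power of each $L_i$ is unipotent. The identities which we prove for Laurent polynomials remain true for them. To see this, order the characters by a generic linear function, and expand each $1/(1-\chi q^m)$ in powers of $\chi$ or of $\chi^{-1}$ accordingly. This operation is injective, and turns a regular input into a convergent series of Laurent polynomials.

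\section*{Chains of rational curves}

The big J-function is
\[ J(\t):=1-q+\t+\Eu(V)\sum_{l,d}Q^d\ev_{1*}\frac{\O^{tw}\otimes\t^{\bx l}(L)}{1-qL_1},\]
where the push-forwards are from $Y_{0,1+l,d}/S_l$. A class $c$ on the spaces $Y_{0,2+l,d}/S_l$ defines an operator on $K(Y)$ and, if $c$ is $S_2$-equivariant, an $S_2$-equivariant class on $Y^2$:
\begin{align*}
\lan c\ran\phi&:=\Eu(V)\sum_{l,d}Q^d\ev_{1*}\left(\O^{tw}\otimes\t^{\bx l}(L)\otimes c\otimes\ev_2^*\phi\right),\\
\lan c\ran_2&:=\Eu(V)^{\bx 2}\sum_{l,d}Q^d(\ev_1,\ev_2)_*\left(\O^{tw}\otimes\t^{\bx l}(L)\otimes c\right).
\end{align*}
For $\bfa=\sum\phi_kq^k$ we abbreviate $\sum\lan cL_2^k\ran\phi_k$ to $\lan c\,\bfa(L_2)\ran$. With $\theta:=(L_1L_2)^{-1}$ and $\Delta:=\diag_*\Eu(\gs V)$, put
\[ G:=1+\lan 1\ran,\qquad S:=1+\lan\frac1{1-qL_1}\ran,\qquad \eta:=\Delta-\gs\lan\theta\ran_2,\]
\[ dJ(\bfa):=\bfa+\lan\frac{\bfa(L_2)}{1-qL_1}\ran,\qquad
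\A\bfa:=\bfa+G^{-1}\lan\frac{\bfa(L_2)-\bfa(q)}{1-q/L_2}\ran,\]
\[ W:=\lan\frac1{(1-xL_1)(1-yL_2)}\ran_2 .\]
Here $x,y$ stand for $q_1,q_2$, and the denominator in $W$ is the equivariant square $(1-qL)^{\bx 2}$. On each component of the $T$-fixed locus, a power of $L_i$ is a character times a unipotent class. Hence $J,S,W$ are rational functions, and $S\in1+\K_-$. If $\delta$ is a new formal variable, then $J(\t+\delta\bfa)=J(\t)+\delta\, dJ(\bfa)$ modulo $\delta^2$.

\medskip

{\tt Lemma 1.} {\em
{\rm (a)} $dJ=S\A$, and consequently $\A\bfa=[S^{-1}\bfa]_+$ for Laurent polynomials $\bfa$;

{\rm (b)} $S^{\bx 2}\eta=\Delta+(1-xy)W$, as $S_2$-equivariant classes;

{\rm (c)} $\Omega_\Gamma(\Phi)=\bO_\Gamma(\A^{\bx}\Phi)$.}

\medskip

{\tt Proof.} For a normal crossing divisor $D$ on a smooth stack,
\begin{equation}\label{div}
\O(aD)=\O+\O_D\,\frac{\O(aD)-1}{1-\O(-D)},\qquad
\O_D=\sum_{p>0}(-1)^{p-1}\operatorname{or}_{D^{[p]}},
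\end{equation}
where $D^{[p]}$ parameterizes points with a set of $p$ branches of $D$, and $\operatorname{or}$ is the determinant line of this set. Both equalities come from canonical exact sequences, the signs recording homological shifts. So, if a finite group permutes several divisors whose sum has normal crossings, the product of such expansions can be multiplied out equivariantly, by the binomial rule.

We apply this on the stack of prestable curves, and then take the virtual pull-back \cite{Qu} to the space of maps. Over a stratum of curves with distinguished nodes, $\O^{vir}$ becomes the product of the virtual structure sheaves of the pieces, restricted to the diagonals \cite{Lee}. This identification comes from the normalization exact sequence, and so respects all symmetries. By the same sequence, the twisting contributes $\Eu(V)$ for each node, or $\Eu(\gs V)$ if we keep track of the interchange of its branches. These are the factors in the definitions of $\lan c\ran$ and $\Delta$.

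{\bf (a)} Let $D$ be the divisor of nodes separating the two marked points. The section $dz|_0\otimes d(1/z)|_\infty$ of $L_1L_2$ is $S_2$-invariant and vanishes simply along $D$. Thus $1-\theta=\O_D$. The separating nodes are linearly ordered, and the sum over $p$ in (\ref{div}) is a geometric series:
\[ \lan c(L_1)\,c'(L_2)(1-\theta)\ran=\lan c(L_1)\ran G^{-1}\lan c'(L_2)\ran .\]
Taking $c=1$ or $c'=1$, we get $G^{-1}\lan c'\ran=\lan\theta c'\ran$ and $\lan c\ran G^{-1}=\lan c\,\theta\ran$. Therefore
\[ SG^{-1}\lan c'(L_2)\ran=\lan c'(L_2)\left(\theta+\frac{1-\theta}{1-qL_1}\right)\ran
=\lan c'(L_2)\,\frac{1-q/L_2}{1-qL_1}\ran .\]
It follows that $S\A\bfa=S\bfa+\lan(\bfa(L_2)-\bfa(q))/(1-qL_1)\ran=dJ(\bfa)$. Since $S^{-1}$ preserves $\K_-$, the formula for $\A$ follows.

{\bf (b)} We repeat the computation $S_2$-equivariantly. The transposition reverses the order of the $p$ nodes, so $\operatorname{or}=\gs^{\lfloor p/2\rfloor}$. Removing the two outer pieces of the chain, we find
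\[ \lan c^{\bx2}(1-\theta)\ran_2=\lan c(L_1)\ran^{\bx2}\eta',\qquad \eta'=\sum_{p>0}\eta_p,\]
where $\eta_1=\Delta$, $\eta_2=-\gs\lan1\ran_2$, and $\eta_{p+2}=\gs\lan1\ran^{\bx2}\eta_p$. Summing this recursion and using the case $c=1$, we get
\[ \eta'=\Delta-\gs\lan1\ran_2+\gs\lan1-\theta\ran_2=\eta.\]
With the $S_2$-structure forgotten, $\eta$ corresponds to the operator $G^{-1}$. Now put $w=xL_1\oplus yL_2$. Then $\gs w=w$, $\Ind(1-yL_2)=1+\gs-w$, and $(1-qL)^{\bx2}=1-w+\gs xy/\theta$. The three terms of the binomial expansion of $S^{\bx2}\eta$ give
\[ S^{\bx2}\eta=\Delta+\lan-\gs\theta+\frac{\theta(1+\gs-w)}{1-w+\gs xy/\theta}
+\frac{1-\theta}{1-w+\gs xy/\theta}\ran_2 .\]
Over the common denominator, the numerator equals $1-xy$.

{\bf (c)} It suffices to treat monomial inputs. We have $L_i=\bar L_i(D_i)$, where $D_i$ is the divisor of nodes cutting off a genus $0$ subcurve whose only marked point, apart from the background ones, is the $i$th. The sum of the $D_i$ has normal crossings. By (\ref{div}),
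\[ L_i^a=\bar L_i^a+\O_{D_i}\,\frac{L_i^a-\bar L_i^a}{1-\bar L_i/L_i}.\]
On $D_i^{[p]}$ a chain of $p$ two-pointed rational stable maps splits off. The line $L_i$ lives on the last of them, while $\bar L_i$ and the map $\ct$ come from the rest of the curve. Summation over $p$ produces $G^{-1}$. So the $i$th factor contributes $\A$, and their product contributes $\A^{\bx}$. \qed

\section*{Fixed point localization}

Let $X$ be {\em any} projective manifold with a $T$-action, a twisting $V$, and a background $\t$. Neither the fixed points nor the one-dimensional orbits are assumed to be isolated. Twist the theory of $F=X^T$ by $V_F:=N_{F/X}+V|_F$, and identify $K(X)$ with $K(F)$ by restriction. Define the background $\t_F$ on $F$ by discarding from $J_X(\t)-(1-q)$ its principal parts at the roots of unity.

\medskip

{\tt Theorem 1.} {\em We have $J_X(\t)=J_F(\t_F)$. The operator $R(q):=S_F^{-1}S_X$ has no poles at the roots of unity, and
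\[ E:=\frac{\left(R(q)R(1)^{-1}\right)^{\bx2}\eta_F-\eta_F}{1-xy}\]
is a regular $S_2$-equivariant input. For all $2g-2+n>0$ and all inputs $\Phi$,
\[ \Omega^X_{g,n}(\Phi)=\sum_\Gamma\xi_{\Gamma*}\,\bO^F_\Gamma\left((R\A_X)^{\bx}\Phi\bx E^{\bx\operatorname{edges}(\Gamma)}\right).\]}

The quotient defining $E$ is unambiguous, since the grading by total degree in $x,y$ shows that $1-xy$ is not a zero divisor.

\medskip

{\tt Proof.} We use the localization formula for virtual structure sheaves \cite{GP,KS}: $\O^{vir}$ is the push-forward of the virtual structure sheaf of the fixed locus, divided by the Euler class of the virtual normal bundle.

{\bf (i)} A fixed stable map is equivariant for a unique action of a finite cover of $T$ on its source. An irreducible component of the source is either fixed pointwise and mapped to $F$, or is {\em moving}. In the latter case it is rational and has at most two special points, whose cotangent lines have non-trivial weights. Call {\em vertices} the connected components of the union of the components of the first kind.

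At a node between a vertex and a moving component, the smoothing direction has a non-trivial weight. Such a node therefore survives in all fixed deformations. Consequently the genera of the vertices, and the way in which chains of moving components join vertices and marked points, are locally constant on the fixed locus. A node between two moving components may be smoothable within the fixed locus, but we will never cut there.

Select some vertices according to these discrete data, and cut the curve at all the nodes where they meet moving components. The corresponding open and closed part of the fixed locus is a fiber product over copies of $F$, divided by the finite group which permutes the pieces and the cuts. The factors are spaces of stable maps to $F$ for the selected vertices. For the other pieces, they are those components of the fixed loci on which the cotangent lines at the cuts have non-trivial weights.

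By the normalization sequence, the virtual tangent complex is that of the pieces, with $T_X$ subtracted and the smoothing line added for each cut. Its fixed part is the virtual tangent complex of the fiber product. Its moving part and the twisting together contribute the twisting by $V_F$ on each selected vertex, the localization contribution of each remaining piece, and the factor
\[ \frac{\Eu(V_F)}{1-LL'}\]
for each cut. Here $L$ is the cotangent line on the side of the vertex, and $L'$ the one on the other side. Pushing forward along the remaining pieces, we turn them into inputs of the theory of $F$, with $q$ standing for $L$. No symmetry interchanges the two sides of a cut, and permutations of pieces of one kind act as on a $\bx$-power.

Three kinds of pieces will occur, all of genus $0$. In the localization formula for a genus $0$ sum, let a prime denote the contribution of those components on which the cotangent lines at all the outputs have non-trivial weights. Put
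\[ \t':=\t+\left(J_X-(1-q)-\t\right)',\qquad
\L\bfa:=\bfa+\lan\frac{\bfa(L_2)}{1-qL_1}\ran',\qquad \E:=W_X'.\]
These are regular inputs on $F$. They already contain the factors $\Eu(V_F)$, because the push-forward from $F$ to $X$ followed by restriction is the multiplication by $\Eu(N_{F/X})$. The summands $\t$ and $\bfa$ account for marked points lying directly on a selected vertex.

{\bf (ii)} In the sums $J_X$, $dJ_X$ and $W_X$, select the vertices which carry the outputs. With the background $\t'$ on $F$, step (i) gives
\[ J_X(\t)=J_F(\t'),\qquad dJ_X=dJ_F\circ\L,\qquad W_X=W_F+(dJ_F)^{\bx2}\E .\]
In the last identity, $W_F$ comes from the curves with both outputs on one vertex. On the other curves, each output lies either on a moving component or on its own vertex. These two options give the two terms of $dJ_F$, and the piece in the middle gives $\E$.

The difference $J_F(\t')-(1-q)-\t'$ lies in $\K_-$ and has poles only at the roots of unity. So the first identity shows that $\t'=\t_F$.

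By Lemma 1(a), the second identity reads $R\A_X=\A_F\L$. The operator $\A_X$ fixes $q$-independent inputs, and $\A_F$ takes regular inputs to regular ones. Hence $R$ has no poles at the roots of unity.

Next, $\Delta_X|_{F^2}=\Delta_F$, since the diagonal of $X$ meets $F^2$ with the excess bundle $\gs N_{F/X}$. Multiply the third identity by $1-xy$, apply Lemma 1(a,b), and cancel $S_F^{\bx2}$, which is the identity modulo $\gL_+$. We get
\[ R^{\bx2}\eta_X=\eta_F+(1-xy)\,\A_F^{\bx2}\E .\]
At $x=y=1$ this gives $\eta_X=(R(1)^{-1})^{\bx2}\eta_F$. Therefore $E=\A_F^{\bx2}\E$, which is regular.

{\bf (iii)} In $\Omega^X_{g,n}$, select the vertices which $\ct$ does not contract to a point. All moving components are contracted. Hence each remaining piece has genus $0$, and is of one of three types: a tail, with one cut and none of the $n$ marked points; a leg, with one cut and one of them; or an edge, with two cuts and none of them. The selected vertices, the edges, and the $n$ marked points form a stable graph $\Gamma$. Conversely, gluing such pieces according to a stable graph gives a fixed map whose selected vertices are those of the graph. On this part of the fixed locus, $\ct$ is the product of the contraction maps of the vertices followed by $\xi_\Gamma$. Step (i) now gives
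\[ \Omega^X_{g,n}(\Phi)=\sum_\Gamma\xi_{\Gamma*}\,\Omega^F_\Gamma\left(\L^{\bx}\Phi\bx\E^{\bx\operatorname{edges}(\Gamma)}\right).\]
Apply Lemma 1(c), and substitute $\A_F\L=R\A_X$ and $\A_F^{\bx2}\E=E$. \qed

\section*{Light points}

We now remove the twisting from the vertices. Consider the untwisted theory of $Y$ with the trivial torus action. Let $\e$ and $\s$ be Laurent polynomial one-point inputs vanishing modulo $\gL_+$, the coefficients of $\e$ being combinations of holomorphic bundles. Put $u=\e(1)$, and define $\t$ by
\[ 1-q+\t=\left[(1-q)\Exp\left(\frac{\e}{1-q}\right)+\Exp\left(\frac u{1-q}\right)\s\right]_+ .\]
Let $\omega$ denote the dualizing sheaf of the universal curve, with simple poles allowed at all marked points.

\medskip

{\tt Proposition.} {\em The classes $\bO_{g,n}$ with the background $\t$ coincide with the classes $\bO_{g,n}$ computed with the background $\s$ and the structure sheaves $\O^{vir}\otimes\Exp(\pi_*\e(\omega))$. The same holds for $\Delta+\lan1\ran_2$, provided that on the second side $\Delta$ is replaced with $\diag_*\Exp(\e(\gs))$.}

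\medskip

{\tt Proof.} {\bf (i)} Consider weighted stable maps \cite{Ha,BM} with $n+p$ points of weight $1$ and $l$ {\em light} points of weight $1/k$. Up to $k$ light points may coincide. Let $Z_k(\bfa)$ be the analogue of our class, summed over $p,l,d$, with $\bfa^{\bx p}$ and $\e^{\bx l}$ inserted and the quotient by $S_p\times S_l$ taken. Thus $Z_1(\t-\e)$ is the class with the background $\t$. We claim that
\begin{equation}\label{wall}
Z_{k-1}(\bfa)=Z_k(\bfa-\mu_k),\qquad \mu_k:=\left[(1-q)\Sym^k\left(\frac\e{1-q}\right)\right]_+ .
\end{equation}

The reduction map $b$ from the weight $1/(k-1)$ to the weight $1/k$ contracts rational tails of degree $0$ carrying exactly $k$ light points. It is the base change, compatible with obstruction theories, of the analogous map between the smooth stacks of weighted curves with degrees assigned to the components. The latter map is proper, representable and birational. Therefore $b_*\O^{vir}=\O^{vir}$, and we may argue with divisors on the stacks of curves.

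For a $k$-element set $I$ of light points, let $D_I$ be the divisor where they form such a tail. The tails are parameterized by $\CC P^{k-2}=\operatorname{proj}(\CC^k/\CC)$. The conormal line to $D_I$ is $qz$, where $z=\O(1)$, and $q$ stands for the cotangent line to the rest of the curve at the node. These divisors have normal crossings, and meet only when the sets are disjoint. The cotangent lines at the points of weight $1$ are pulled back by $b$, while for light points $L_j=b^*L_j(\sum_{I\ni j}D_I)$. Hence
\[ \prod_jL_j^{a_j}=b^*\prod_jL_j^{a_j}\otimes\bigotimes_I\O(a_ID_I),\qquad a_I=\sum_{j\in I}a_j .\]
Expand this by the first formula of (\ref{div}). The terms correspond to families of disjoint sets $I$. In each term, regard the nodes of the chosen tails as new points of weight $1$, and push forward along the spaces $\CC P^{k-2}$ and along the reduction map of the rest of the curve. Each tail leaves the input
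\[ \chi\left(\CC P^{k-2};\frac{z^{-a_I}-q^{a_I}}{1-qz}\right)
=-\left[q^{a_I}(1-q)\Exp(q\,\CC^k)\right]_+ .\]
Indeed, the left side is a Laurent polynomial, and the part with $z^{-a_I}$ lies in $\K_-$. Multiplying by the coefficients of $\e^{\otimes k}$, summing over the exponents and taking $S_k$-invariants, we obtain $-\mu_k$. Now (\ref{wall}) follows from the binomial rule.

Since $\mu_1=\e$, we conclude that our class equals $Z_\infty(\s_0)$, where $\s_0=[\Exp(u/(1-q))\,\s]_+$ and the light points may coincide arbitrarily.

{\bf (ii)} Rational curves with two points of weight $1$ and $l>0$ such light points form the Losev--Manin space \cite{LM}, a smooth projective toric variety. The form $dz/z$ trivializes the light cotangent lines, and changes sign under the transposition of the two points. The line $L_1$ is the pull-back of $\O(1)$ by a birational morphism to $\operatorname{proj}(\CC^l)$. So, for degree $0$ maps from these curves, the sums analogous to $\Delta+\lan1\ran_2$ and $S$ are
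\begin{equation}\label{lm}
\diag_*\Exp(\e(\gs))\qquad\text{and}\qquad\Exp\left(\frac u{1-q}\right).
\end{equation}
The first of them is the exceptional term in the Proposition.

In all other terms we can forget the light points. The cotangent lines at the $p$ points differ from their pull-backs by the divisors where a Losev--Manin chain splits off. The proof of Lemma 1(a,c) applies verbatim to these chains. By (\ref{lm}), it allows us to use the pulled-back lines, provided that we replace $\s_0$ with $[\Exp(-u/(1-q))\,\s_0]_+=\s$.

The forgetful map factors through the $l$th fiber power of the universal curve. On the level of stacks of curves, the map to this fiber power is proper, representable and birational. The fiber power is normal with toric, hence rational, singularities, so the structure sheaf pushes forward to the structure sheaf. The light cotangent lines are the pull-backs of $\omega$ from the factors. By the K\"unneth formula, the light points contribute $\sum_l\Sym^l(\pi_*\e(\omega))=\Exp(\pi_*\e(\omega))$. \qed

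\medskip

{\tt Corollary 1.} {\em Consider the theory of $Y$ twisted by $V$, where the weights of $V^*$ are formal variables, with a background $\t^{tw}$. Consider also the untwisted theory with the background $\t$ given by
\[ 1-q+\t=\left[\Exp\left(-\frac{qV^*}{1-q}\right)J^{tw}(\t^{tw})\right]_+ .\]
Then $\bO^{tw}_{g,n}(\Eu(V)^{\bx n}\Phi)=\bO_{g,n}(\Phi)$ and $\eta^{tw}=\Eu(V)^{\bx2}\eta$.}

\medskip

{\tt Proof.} Take $\e=-qV^*$ and $\s=\t^{tw}/\Eu(V)$. This gives the stated $\t$, because the exponential factor preserves $\K_-$. By Serre duality and the residue sequence, $\pi_*\e(\omega)=(\pi_*V)^*-\sum_i\ev_i^*V^*$. So $\Exp(\pi_*\e(\omega))$ is the twisting class, multiplied by $\Eu(V)$ at each marked point. This proves the first identity. It also shows that $\Delta+\lan1\ran_2$ is the same in both theories, whence $G=G^{tw}\Eu(V)$. By Lemma 1(b) at $x=y=0$, we have $G^{\bx2}\eta=\Delta+\lan1\ran_2$ in each theory, and the second identity follows. \qed

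\medskip

{\tt Corollary 2.} {\em For $Y=pt$ and $\s=0$,
\[ \bO_{g,n}(1)=\Exp(\pi_*\e(\omega)),\qquad S=\Exp\left(\frac u{1-q}\right),\qquad\eta=\Exp(-\gs\e(\gs)).\]}

Indeed, step (i) is valid with descendants at the points of weight $1$, so $S$ is given by (\ref{lm}). The formula for $\eta$ follows from $G^{\bx2}=\Exp((1+\gs)u)$ and $(1+\gs)u=(1+\gs)\e(\gs)$.

\section*{Toric fibrations}

Let $\CC^N/\!/T^\rho$ be a projective toric manifold, with the weight matrix $(m_{ij})$. Let $\ell_1,\dots,\ell_N$ be line bundles over a connected projective manifold $B$, scaled by the factors of $T=T^N$. Put $X=(\oplus\ell_j)/\!/T^\rho$. On $X$ we have the tautological line bundles $P_1,\dots,P_\rho$, and
\[ T^*_{X/B}=U_1+\dots+U_N-\rho,\qquad U_j=\ell_j^{-1}\prod_iP_i^{m_{ij}}.\]
The fixed locus $F$ consists of sections $B_\a\cong B$, one for each fixed point $\a$ of the fiber. We identify $\a$ with the set of the $\rho$ indices $j$ for which the restriction $U_j(\a)$ equals $1$. The other $U_j(\a)$ have multiplicatively independent weights.

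To include bundles and super-bundles, take a twisting with $V^*=\sum_{j>N}\varepsilon_jU_j$. Here $\varepsilon_j=\pm1$, and each of these $U_j$ is an equivariant line bundle on $X$ multiplied by a formal variable. For $j\leq N$ put $\varepsilon_j=1$. The restriction of $V_F^*$ to $B_\a$ is then $V_\a^*=\sum_{j\notin\a}\varepsilon_jU_j(\a)$.

For $d\in H_2(X)$, let $\bar d$ be its image in $H_2(B)$. For a line bundle $U$ put $U[d]:=Uq^{-(c_1(U),d)}$. With $D_j(d):=-(c_1(U_j),d)$, put
\[ h_d:=\prod_j\left(\frac{\prod_{r\leq0}(1-U_jq^r)}{\prod_{r\leq D_j(d)}(1-U_jq^r)}\right)^{\varepsilon_j}.\]
Choose monomials $P^a$ in the $P_i^{\pm1}$ which form a basis of $K(X)$ over $K(B)$. Take any value $f=\sum f_{\bar d}Q^{\bar d}$ of the non-equivariant J-function of $B$, for instance $J_B(0)$, and let $S^B=\sum S^B_{\bar d}Q^{\bar d}$ be the operator $S$ with the same background. The {\em $q$-hypergeometric series} and {\em matrix} of the fibration are
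\[ I:=\sum_dQ^dh_d\,f_{\bar d},\qquad
\II:(\phi_a)\mapsto\sum_{a,d}Q^dh_d\,P^a[d]\,S^B_{\bar d}\,\phi_a,\quad\phi_a\in K(B).\]
For $B=pt$ and $f=1-q$, the series $I$ is the function $(1-q)I_X$, $(1-q)I_E$ or $(1-q)I_{\Pi E}$ of \cite{GiV}. We will also need the restrictions $I^{(\a)}$ to $B_\a$ multiplied by infinite products:
\[ \hat I^{(\a)}:=I^{(\a)}\prod_{j\notin\a}\prod_{r>0}(1-U_j(\a)q^r)^{\varepsilon_j}
=I^{(\a)}\Exp\left(-\frac{qV_\a^*}{1-q}\right).\]
They are understood as power series in the weights of the $U_j(\a)$, $j\notin\a$. Such products occur in the heuristic part of \cite{GiV} as the class of the Floer fundamental cycle.

We will use two genus $0$ results of Givental, valid for any projective manifold $Y$.

\smallskip

{\bf (D)} \cite{GiVIII,GiX} {\em If $\sum f_dQ^d$ is a value of $J_Y$, then so is
\[ \sum f_dQ^d\Exp\left(\frac{\nu\, c(q)\,U[d]}{1-q}\right),\]
for any line bundle $U$, formal variable $\nu$, and $c\in\QQ[q^{\pm1}]$.}

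\smallskip

{\bf (A)} \cite[Corollary 3]{GiXI} {\em If the weights of $V^*$ are formal variables, the multiplication by $\Exp(qV^*/(1-q))$ takes values of $J_Y$ to values of the J-function twisted by $V$.}

\medskip

{\tt Lemma 2.} {\em We have $I=J_X(\t)$, where $\t=[I]_+-(1-q)$. With this background, $S_X^{-1}\II$ is a Laurent polynomial in $q$.}

\medskip

{\tt Proof.} We prove the first assertion more generally, allowing $h_d$ to be multiplied by $\Exp(\delta\, c(q)P^a[d]/(1-q))$ with a formal variable $\delta$.

{\bf (i)} The restriction $h_d(\a)$ vanishes unless $D_j(d)\geq0$ for all $j\in\a$. Write $d=\bar d+\sum_{j\in\a}D_j(d)e_j$, where $\bar d$ is lifted to $B_\a$ and the $e_j$ are degrees in the fiber. The factors with $j\in\a$ alone turn $f$ into $f\Exp(\sum_jQ^{e_j}/(1-q))$. This is a value of $J_B$: use (D) with $U=1$, and substitute $\nu=Q^{e_j}$.

Each factor with $j\notin\a$, expanded in the weight of $U_j(\a)$, equals
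\[ \Exp\left(\varepsilon_j\,q\,\frac{U_j-U_j[d]}{1-q}\right).\]
Statement (D) applies here, although $U_j[d]$ involves the degrees $e_i$. To see this, regard the $Q^{e_i}$ as Novikov's variables of a product $Z$ of elliptic curves, apply (D) on $B\times Z$ with line bundles of the required degrees, and restrict to a point of $Z$, which contains no rational curves. The additional factor with $\delta$ is treated in the same way. Thus $\hat I^{(\a)}$ is a value of $J_B$. By (A), $I^{(\a)}$ is a value of the J-function twisted by $V_\a$. Expansion in the weights commutes with taking principal parts at the roots of unity. Therefore $I=J_F(\t_F)$ holds as an identity of rational functions, with a regular background $\t_F$.

{\bf (ii)} Each $j_0\notin\a$, $j_0\leq N$, determines a $\CC P^1$-bundle joining $B_\a$ to another section $B_\b$. Let $d_{\a\b}$ be the degree of its fiber, and let $\la$ be one of the $m$th roots of $U_{j_0}(\a)$; they exist after an extension of scalars. At $q=1/\la$ we have $U[md_{\a\b}](\a)=U(\b)$ for every line bundle $U$ on $X$. The only factor in the denominators of $h_d(\a)$ and $h_d(\b)$ which is not invertible there is $1-U_{j_0}(\a)q^m$. Hence, at $q=1/\la$,
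\[ (1-U_{j_0}(\a)q^m)\,h_{d+md_{\a\b}}(\a)=C(\la)\,h_d(\b),\]
where $C(\la)$ is the value of the left side for $d=0$. The factor $f_{\bar d}$ and the factor with $\delta$ are unchanged by this passage from $\a$ to $\b$. So the sum of the principal parts of $I^{(\a)}$ away from $0$, $\infty$ and the roots of unity is
\begin{equation}\label{rec}
\sum_{j_0,m,\la}\frac{Q^{md_{\a\b}}}m\,\frac{C(\la)}{1-q\la}\,I^{(\b)}(1/\la).
\end{equation}

The same holds for $J_X(\t)$. Indeed, these principal parts come from the fixed maps whose output lies on an $m$-fold cover of a fiber of one of our $\CC P^1$-bundles. The covers form the gerbe of $m$th roots $L_1$ of $U_{j_0}(\a)$ over $B$, and the push-forward to $B$ averages over $L_1=\la$. A node at the other end cannot be smoothed within the fixed locus, since the weights at $B_\b$ are independent. On the cover,
\[ H^*(\CC P^1;U_j^{-1})^*=U_j(\a)\,\frac{1-\la^{-mD_j(d_{\a\b})-1}}{1-\la^{-1}},\]
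while $T_B$ has no moving part. The terms $U_j(\a)\la^0$ cancel against the summand $-\rho$ of $T^*_{X/B}$ and the factor $\Eu(V_\a)$ at the output. The term $U_{j_0}(\a)\la^{-m}=1$ cancels against the rotations of the cover. What remains contributes $C(\la)$. The other end of the cover is an unmarked point, a marked point, or a node. These cases contribute the three summands of $J_X^{(\b)}$ at $q=1/\la$.

Now $I$ and $J_X(\t)$ have the same Laurent polynomial part, both satisfy (\ref{rec}), and both are values of $J_F$ (by step (i) and Theorem 1). If they agree up to some order in $\gL_+$, then by (\ref{rec}) the corresponding backgrounds on $F$ agree to the next order, and hence so do the series. Thus $I=J_X(\t)$.

{\bf (iii)} By Lemma 1(a), if $I+\delta v$ is a value of $J_X$ modulo $\delta^2$, say at $\t+\delta\bfa$, then $S_X^{-1}v=\A_X\bfa$ is a Laurent polynomial. Let $\mathcal D$ be the operator $Q^d\mapsto P^a[d]Q^d$. Taking $c=1$, we find that $S_X^{-1}\mathcal DI$ is a Laurent polynomial divisible by $1-q$.

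Taking $c=1-q$, we get the value $I+\delta\mathcal DI$, for which $\A_X\bfa$ therefore vanishes at $q=1$. The variation of $S_X$ in the direction $\bfa$ consists of three-point genus $0$ invariants with the input $\bfa$ at the third point. It vanishes by Lemma 1(c), since $\bar L=1$ on $\M_{0,3}$. So $S_X$ is the same at $I+\delta\mathcal DI$ as at $I$, modulo $\delta^2$.

Finally, keep $c=1-q$ and add $\delta'\phi$ to the background on $B$. This changes $f$ by $\delta'S^B\phi$ modulo $\delta'^2$. The coefficient of $\delta\delta'$ in the resulting value of $J_X$ is $\sum_dQ^dh_dP^a[d]S^B_{\bar d}\phi$. By the above, $S_X^{-1}$ takes it to a Laurent polynomial. To obtain the same statement for kernels, apply it to the base $B\times B$ with $\phi$ the class of the diagonal, and discard the degrees which are non-zero on the second factor. \qed

\section*{All genera}

Consider the two Birkhoff factorizations
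\[ \II=S\,\mathcal C,\qquad S=S_F\,\Eu(V_F)\,\hat R .\]
Here $S$ and $S_F$ lie in $1+\K_-$ and equal $1$ modulo $\gL_+$. The factor $\mathcal C$ is a Laurent polynomial, $S_F$ has poles only at the roots of unity, and $\hat R$ has none there. Modulo $\gL_+$, the matrix $\II$ is constant and invertible. So both factorizations exist and are unique, and they are found order by order by taking elementary fractions.

For each $\a$, take the {\em untwisted} theory of $B$, with degrees lifted to $B_\a$, at the point $\hat I^{(\a)}$, i.e. with the background $[\hat I^{(\a)}]_+-(1-q)$. Denote by $\hat\Omega$ and $\hat\eta$ the ancestor classes and the classes $\eta$ of these theories, taken together on $F=\bigsqcup B_\a$.

\medskip

{\tt Theorem 2.} {\em Let $X$ be a toric fibration over any connected projective manifold $B$, possibly twisted by a bundle or super-bundle $V$ as above. The classes $\hat\Omega$ and $\hat\eta$ are expansions of rational functions on $T$. With the background $\t$ for which $J_X(\t)=I$, we have, for all $2g-2+n>0$, all $H\subset S_n$ and all inputs $\Phi$,
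\[ \Omega^X_{g,n}(\Phi)=\sum_\Gamma\xi_{\Gamma*}\,\hat\Omega_\Gamma\left(\left(\hat R\,[S^{-1}\,\cdot\,]_+\right)^{\bx}\Phi\bx\hat E^{\bx\operatorname{edges}(\Gamma)}\right)\]
in $K(\M_{g,n}/H)$, where
\[ \hat E=\frac{\left(\hat R(q)\hat R(1)^{-1}\right)^{\bx2}\hat\eta-\hat\eta}{1-xy}.\]}

{\tt Proof.} By Lemma 2 and the uniqueness of the first factorization, $S=S_X$. By Theorem 1 and the uniqueness of the second, $S_F$ has the same meaning as in that theorem, and $R=\Eu(V_F)\hat R$. For each $\a$ separately, expand the twisted theory of $B_\a$ in the weights of $V_\a^*$, and apply Corollary 1. We get
\[ \hat\Omega_{g,n}(\Phi)=\bO^F_{g,n}(\Eu(V_F)^{\bx n}\Phi),\qquad\eta_F=\Eu(V_F)^{\bx2}\hat\eta .\]
This proves the rationality, and gives $E=\Eu(V_F)^{\bx2}\hat E$. Substitute these identities, and $\A_X=[S^{-1}\,\cdot\,]_+$, into Theorem 1. \qed

\medskip

For the toric manifolds, bundles and super-bundles of \cite{GiV}, the base is a point, and the formula contains no Gromov--Witten invariants at all. Define $\e_\a(q)$ by
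\[ \hat I^{(\a)}=(1-q)\Exp\left(\frac{\e_\a(q)}{1-q}\right).\]

{\tt Corollary 3.} {\em For $B=pt$, a vertex placed at $\a$ contributes the class $\Exp(\pi_*\e_\a(\omega))$, and
\[ \hat\eta_\a=\Exp(-\gs\e_\a(\gs)),\qquad S_F=\operatorname{diag}_\a\Exp\left(\frac{\e_\a(1)+V_\a^*}{1-q}\right).\]}

{\tt Proof.} By (D), the series $(1-q)\Exp(\e/(1-q))$ with Laurent polynomial $\e$ are values of $J_{pt}$. Their backgrounds are $\e$ plus terms of higher order, so all values are obtained in this way. In particular $\e_\a$ is a Laurent polynomial, order by order in $Q$, $\nu$ and the weights. Apply Corollary 2 to $\e_\a$. To find $S_F$, apply it to $\e_\a+qV_\a^*$: in genus $0$ the twisting of the point cancels against the factor at the output. \qed

\medskip

For example, let $X=\CC P^1$, $(g,n)=(1,1)$, $\Phi=1$, and work modulo $Q^2$. The graph with a loop does not contribute in these degrees. At the fixed point with the cotangent weight $\la$,
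\[ \e=-\la q+\frac Q{1-\la q},\qquad
\hat R\,1=\frac1{1-\la}\left(1-\frac{Q\la}{(1-\la)(1-\la q)}\right).\]
On $\M_{1,1}$ we have $\pi_*\omega^a=L^a(1-L^{-1})+(L^a-1)/(L-1)$. So the fixed point contributes $\left(1-\la L+Q(1-L^{-1})\right)/(1-\la)$. Adding the term with $\la^{-1}$, we find that the weight cancels, as it must:
\[ \Omega_{1,1}(1)=1+L+Q(1-L^{-1})+\cdots.\]

As usual for sums over stable graphs, our formulas do not apply to the unpointed invariants of genus $1$. For non-split toric bundles Theorem 1 still holds, but Lemma 2 uses the splitting.

Theorems 1 and 2 are K-theoretic counterparts of the cohomological formulas of Givental \cite{GiQ} for isolated fixed points, and of Coates, Givental and Tseng \cite{CGT} for toric fibrations. The idea of resumming localization graphs into an operator $R$ comes from there. Forms of Lemma 1(a,c), and (b) without the $S_2$-structure, are found in \cite{GiVII,Ta}, and rest on the inclusion-exclusion argument of \cite{GiW}. Lemma 2 is the K-theoretic form of Brown's theorem \cite{Br}; it combines the arguments of \cite{GiII,GiV,GiXI}, and we claim no novelty for it. The Proposition and Corollary 1 lift Theorems 1 and 2 of \cite{GiXI} from numbers to classes, for the twistings used here. The string and dilaton cases are due to Amini, Chou, Herr and Lee \cite{ACHL}, who also use weighted curves for the former; see \cite{BC} for the cohomological wall-crossing. Earlier results in higher genus relate quantum K-invariants to other curve counts: cohomological ones \cite{GiIX}, those of quasimaps \cite{ZZ}, or genus $0$ invariants of auxiliary stacks \cite{CHL}. Reconstruction in genus $1$ is studied in \cite{Ta,Ta2}.

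\begin{thebibliography}{99}

\bibitem{ACHL} K. Amini, Y.-C. Chou, L. Herr, Y.-P. Lee. {\em Permutation-equivariant string and dilaton equations in quantum K-theory.} arXiv:2612.09614.

\bibitem{BM} A. Bayer, Yu. Manin. {\em Stability conditions, wall-crossing and weighted Gromov--Witten invariants.} Mosc. Math. J. 9 (2009).

\bibitem{BC} V. Blankers, R. Cavalieri. {\em Wall-crossings for Hassett descendant potentials.} arXiv:1907.06277.

\bibitem{Br} J. Brown. {\em Gromov--Witten invariants of toric fibrations.} Int. Math. Res. Not. (2014).

\bibitem{CHL} Y.-C. Chou, L. Herr, Y.-P. Lee. {\em Higher-genus quantum K-theory.} Pacific J. Math. 330 (2024), 85--121.

\bibitem{CGT} T. Coates, A. Givental, H.-H. Tseng. {\em Virasoro constraints for toric bundles.} Forum Math. Pi 12 (2024).

\bibitem{GiW} A. Givental. {\em On the WDVV equation in quantum K-theory.} Michigan Math. J. 48 (2000), 295--304.

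\bibitem{GiQ} A. Givental. {\em Gromov--Witten invariants and quantization of quadratic Hamiltonians.} Mosc. Math. J. 1 (2001), 551--568.

\bibitem{GiII} A. Givental. {\em Permutation-equivariant quantum K-theory II. Fixed point localization.} arXiv:1508.04374.

\bibitem{GiV} A. Givental. {\em Permutation-equivariant quantum K-theory V. Toric $q$-hypergeometric functions.} arXiv:1509.03903.

\bibitem{GiVII} A. Givental. {\em Permutation-equivariant quantum K-theory VII. General theory.} arXiv:1510.03076.

\bibitem{GiVIII} A. Givental. {\em Permutation-equivariant quantum K-theory VIII. Explicit reconstruction.} arXiv:1510.06116.

\bibitem{GiIX} A. Givental. {\em Permutation-equivariant quantum K-theory IX. Quantum Hirzebruch--Riemann--Roch in all genera.} arXiv:1709.03180.

\bibitem{GiX} A. Givental. {\em Permutation-equivariant quantum K-theory X. Quantum Hirzebruch--Riemann--Roch in genus 0.} SIGMA 16 (2020), 031.

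\bibitem{GiXI} A. Givental. {\em Permutation-equivariant quantum K-theory XI. Quantum Adams--Riemann--Roch.} arXiv:1711.04201.

\bibitem{GP} T. Graber, R. Pandharipande. {\em Localization of virtual classes.} Invent. Math. 135 (1999).

\bibitem{Ha} B. Hassett. {\em Moduli spaces of weighted pointed stable curves.} Adv. Math. 173 (2003).

\bibitem{KS} Y.-H. Kiem, M. Savvas. {\em Localizing virtual structure sheaves for almost perfect obstruction theories.} Forum Math. Sigma 8 (2020).

\bibitem{Lee} Y.-P. Lee. {\em Quantum K-theory I. Foundations.} Duke Math. J. 121 (2004), 389--424.

\bibitem{LM} A. Losev, Yu. Manin. {\em New moduli spaces of pointed curves and pencils of flat connections.} Michigan Math. J. 48 (2000).

\bibitem{Qu} F. Qu. {\em Virtual pullbacks in K-theory.} Ann. Inst. Fourier 68 (2018).

\bibitem{Ta} D. Tang. {\em Two reconstruction theorems in permutation equivariant quantum K-theory.} arXiv:2411.07487.

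\bibitem{Ta2} D. Tang. {\em Reconstruction of $g=1$ permutation equivariant quantum K-invariants.} arXiv:2502.06187.

\bibitem{ZZ} M. Zhang, Y. Zhou. {\em K-theoretic quasimap wall-crossing.} arXiv:2012.01401.

\end{thebibliography}

\end{document}
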